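\documentclass[12pt,leqno]{article}

\usepackage{amsmath, amssymb, amsthm, array}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oD}{\overline{D}}
\newcommand{\tFo}{{}_2F_1}
\newcommand{\hyp}[3]{\tFo\left(\begin{array}{r|} #1 \\ #2 \end{array}\ #3\right)}

\title{A SHORT PROOF OF THE EVANS--GREENE QUADRATIC TRANSFORMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent 2020 \textit{Mathematics Subject Classification}.
11T24, 33C05.

\noindent \textit{Key words and phrases}.
Finite field hypergeometric functions, quadratic transformations,
Jacobi sums, double character sums.

\begin{abstract}
A finite field version of Gauss's quadratic $\tFo$ transformation was
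conjectured by Greene in 1984 and proved by Evans and Greene.
We obtain their result in full (Theorem 2) by reversing the order of
summation in one double sum of multiplicative characters. In either order,
the inner sum reduces to a Jacobi sum. The argument needs neither earlier
hypergeometric identities nor the Hasse--Davenport relation.
We also prove directly the quartic transformation (Theorem 3)
that Evans and Greene derived as an application.
\end{abstract}

\section{Introduction}

Fix a finite field $\F_q$ of odd characteristic.
The letters $A,B,C,D,\chi$ stand for multiplicative characters of $\F_q$.
We write $\e$ for the trivial character and $\phi$ for the quadratic one.
Every character, including $\e$, takes the value $0$ at $0$,
and sums run over $\F_q$ unless a restriction is shown.
With $\psi$ the canonical additive character of $\F_q$,
the Gauss and Jacobi sums are
\[
G(A)=\sum_w A(w)\psi(w), \qquad J(A,B)=\sum_w A(w)B(1-w).
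\]
The only results that we quote are the textbook formulas
\cite[Chapters 1, 2]{BEW}
\begin{equation}\label{GJ}
\begin{aligned}
G(A)G(\oA)&=A(-1)q && \text{if } A\neq\e,\\
J(A,B)&=G(A)G(B)/G(AB) && \text{if } AB\neq\e.
\end{aligned}
\end{equation}
Under our convention, $G(\e)=-1$, and $J(A,\e)=-1$ for $A\neq\e$.
So the second formula is valid even when one of $A,B$ is trivial,
and no Gauss sum is zero.

Greene's hypergeometric function \cite[p. 82]{Greene} is
\[
\hyp{A,B}{C}{x}=\frac{\e(x)}{q}\sum_y B(y)\,\oB C(y-1)\,\oA(1-xy),
\qquad x\in\F_q.
\]
The term $y=0$ vanishes, so we may replace $y$ by $1/y$.
This puts the definition in the form that we shall use:
\begin{equation}\label{def}
\hyp{A,B}{C}{x}=\frac{\e(x)}{q}\sum_y A\oC(y)\,\oB C(1-y)\,\oA(y-x).
\end{equation}

Our one tool is the following standard restatement of the definition
of a Jacobi sum.

\begin{lem}
Let $u,v\in\F_q$. If $D\neq\e$ and $D\chi\neq\e$, then
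\begin{equation}\label{lin}
\sum_w D(w)\chi(u-vw)=J(D,\chi)\,D\chi(u)\,\oD(v).
\end{equation}
If $\phi\chi\neq\e$, then
\begin{equation}\label{quad}
\sum_t \chi(u-t^2)=J(\phi,\chi)\,\phi\chi(u)+\sum_w\chi(w).
\end{equation}
\end{lem}

One application of each formula will give the main theorem.

\begin{thm}[Evans and Greene {\cite[Theorem 2]{EG}}]
If none of the characters $A$, $A^2\oB$, $\phi A\oB$ is trivial,
then for every $x\neq-1$ in $\F_q$,
\begin{equation}\label{main}
\begin{split}
&\hyp{A,B}{A^2}{\frac{4x}{(1+x)^2}}=\\
&\quad\frac{\oA(4)\,\phi B(-1)\,G(A^2\oB)\,G(\phi\oA B)}{G(\phi)\,G(A)}\,
B^2(1+x)\ \hyp{\phi\oA B,B}{\phi A}{x^2}.
\end{split}
\end{equation}
\end{thm}

Formula \eqref{main} is the counterpart over $\F_q$ of a transformation of
Gauss \cite[(3.1.11)]{AAR}. Greene conjectured it in his thesis
\cite[p. 54]{Thesis}, where he settled the case of even $B$.
The proof in \cite{EG} converts both sides into pseudo hypergeometric
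functions by means of a linear and a quadratic transformation
from \cite{Greene}. It then invokes a character sum representation of those
functions, and compares them through a triple sum involving $\psi$.
The cases $x=1$ and $x^2=-1$ are treated separately, using two summation
theorems and the Hasse--Davenport relation.

Fuselier, Long, Ramakrishna, Swisher, and Tu \cite[Theorem 9.6]{FLRST}
reach an equivalent formula by carrying the classical proof of
another quadratic transformation over to $\F_q$, and then applying Kummer's
relations and the Hasse--Davenport relation.
Quadratic transformations over $\F_q$ have also been proved by
Otsubo \cite[Section 5]{Otsubo}, who compares Fourier transforms,
and by Hoffman and Tu \cite{HT}, who compare the local monodromy of sheaves.

Our proof rests on the polynomial $(1+x)^2ry-(r+x)^2$, which is
linear in $y$ and quadratic in $r$. Its value at $y=1$ produces the right
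side of \eqref{main}, and its discriminant in $r$ produces the left side.
All $x\notin\{0,-1\}$ are handled at once, and the three hypotheses of
Theorem 2 are exactly the three hypotheses in Lemma 1. Gauss sums enter only
in the last step, to rewrite a quotient of two Jacobi sums.

Two precedents for the method should be noted. Completion of a square is also
the key step in \cite[Lemma 1]{EG}, where it takes place inside the additive
character. Over the complex numbers, Wang, Yu, and Zheng \cite{WYZ} derive
quadratic transformations by computing double integrals in both orders, with
integrands that likewise contain a polynomial of bidegree $(1,2)$.
Section 3 may be viewed as a finite field version of that technique.

The second result of \cite{EG} has a short direct proof as well.

\begin{thm}[Evans and Greene {\cite[Theorem 3]{EG}}]
Assume that $q\equiv1\pmod 4$, and let $\chi_4$ be a character of order $4$.
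For all characters $D$ and all $z\in\F_q\setminus\{0,1,-1\}$,
\begin{equation}\label{quartic}
D^4(z-1)\ \hyp{D,D\chi_4}{\chi_4}{z^4}
=\hyp{D,D^2\phi}{D\phi}{-\left(\frac{z+1}{z-1}\right)^2}.
\end{equation}
\end{thm}

Evans \cite{Evans} used \eqref{quartic} in his elementary proof of some
character sum identities of Katz. In \cite{EG} it is obtained by composing
Theorem 2 with two other transformations, the trivial and quartic
characters $D$ being checked separately. The proof in Section 4 is independent
of Theorem 2 and is uniform in $D$.

\section{Proof of Lemma 1}

For $uv\neq0$, replacing $w$ by $uw/v$ gives \eqref{lin}.
For $uv=0$, the right side of \eqref{lin} is zero. So is the left side,
which is a multiple of $\sum_w D(w)$ when $v=0$ and of
$\sum_w D\chi(w)$ when $u=0$.

Each $w\in\F_q$ has $\phi(w)+1$ square roots, so
\[
\sum_t\chi(u-t^2)=\sum_w\phi(w)\chi(u-w)+\sum_w\chi(u-w).
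\]
Now \eqref{quad} follows from \eqref{lin} with $D=\phi$ and $v=1$.
\qed

\section{Proof of Theorem 2}

At $x=0$, the factor $\e$ in \eqref{def} reduces \eqref{main} to $0=0$.
Let $x\neq0$, and put
\[
a=(1+x)^2,\qquad C=\phi A\oB,\qquad D=A^2\oB,\qquad \chi=\phi\oA.
\]
The hypotheses say that $a\neq0$ and that the characters $D$, $D\chi=C$, and
$\phi\chi=\oA$ are nontrivial.
By \eqref{def}, the $\tFo$ functions on the left and right of \eqref{main}
equal $L/q$ and $R/q$, where
\[
L=\sum_y D(1-y)\,\oA\bigl(y(y-4x/a)\bigr),\qquad
R=\sum_r \oD(r)\,C\bigl((1-r)(r-x^2)\bigr).
\]
Consider the double sum
\[
T=\sum_{r}\sum_{y} D(1-y)\,\chi\bigl(ary-(r+x)^2\bigr).
\]
The argument of $\chi$ can be written in two ways:
\begin{align}
ary-(r+x)^2&=(1-r)(r-x^2)-ar(1-y),\label{first}\\
ary-(r+x)^2&=\frac{a^2}{4}\,y\Bigl(y-\frac{4x}{a}\Bigr)
-\Bigl(r+x-\frac{ay}{2}\Bigr)^2.\label{second}
\end{align}
Summing on $y$ first, we find from \eqref{first} and \eqref{lin},
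with $w=1-y$, that
\[
T=J(D,\chi)\,\oD(a)\,R.
\]
Summing on $r$ first, we find from \eqref{second} and \eqref{quad},
with $t=r+x-ay/2$, that
\[
T=J(\phi,\chi)\,\oA(a^2/4)\,L.
\]
Here the constant $\sum_w\chi(w)$ in \eqref{quad} has dropped out because
$\sum_y D(1-y)=0$.
Since $A^2\oD=B$, the two evaluations of $T$ give
\[
J(\phi,\chi)\,L=J(D,\chi)\,\oA(4)\,B^2(1+x)\,R.
\]
This is \eqref{main}, because by \eqref{GJ} and the equality
$AC(-1)=\phi B(-1)$,
\[
\frac{J(D,\chi)}{J(\phi,\chi)}
=\frac{G(D)\,G(\oA)}{G(\phi)\,G(C)}
=\frac{\phi B(-1)\,G(D)\,G(\oC)}{G(\phi)\,G(A)}.
\]
Theorem 2 is proved.
\qed

\section{Proof of Theorem 3}

We need an identity familiar from the theory of Jacobsthal and Brewer sums
(see \cite{Williams} for related formulas): for $z\neq0$ and $t\in\F_q$,
\begin{equation}\label{fiber}
\sum_{\substack{u\neq0\\ u+z^2/u=t}}\phi(u)=\phi(t+2z)+\phi(t-2z).
\end{equation}
To verify it, note that the sum is over the roots of $u^2-tu+z^2$,
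whose discriminant is $(t+2z)(t-2z)$.
If the discriminant is a nonsquare, both sides are $0$.
If it is a nonzero square, there are two roots, and each satisfies
$\phi(u)=\phi(t+2z)=\phi(t-2z)$, since $u(t\pm2z)=(u\pm z)^2$.
If $t=\pm2z$, the only root is $\pm z$, and both sides are $\phi(\pm z)$.

By \eqref{def}, the $\tFo$ on the left of \eqref{quartic} equals $M/q$, where
\[
M=\sum_{r\neq0}\overline{\chi_4}(r)\,\oD(1+z^4-r-z^4/r).
\]
The substitution $r\mapsto z^4/r$ shows that $\overline{\chi_4}$ may be
replaced here by $\chi_4$. Add the two expressions for $M$.
Since $\chi_4+\overline{\chi_4}=(1+\phi)\chi_4$, and $1+\phi(r)$ counts the
solutions of $u^2=r$, we obtain
\[
\begin{split}
2M&=\sum_{u\neq0}\phi(u)\,\oD\bigl((1+z^2)^2-(u+z^2/u)^2\bigr)\\
&=\sum_t\bigl(\phi(t+2z)+\phi(t-2z)\bigr)\,\oD\bigl((1+z^2)^2-t^2\bigr),
\end{split}
\]
the second equality by \eqref{fiber}.
As $\phi(-1)=1$, the substitution $t\mapsto-t$ interchanges the
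contributions of $\phi(t+2z)$ and $\phi(t-2z)$. Hence
\[
M=\sum_t\phi(t-2z)\,\oD(1+z^2-t)\,\oD(1+z^2+t).
\]
Setting $t=2z+(z-1)^2y$, we arrive at
\[
D^4(z-1)\,M=\sum_y\phi(y)\,\oD(1-y)\,
\oD\left(y+\Bigl(\frac{z+1}{z-1}\Bigr)^2\right).
\]
By \eqref{def}, the last sum is $q$ times the right side of \eqref{quartic}.
\qed

\end{document}
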